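\documentclass{amsart}
\usepackage{amsmath,amssymb,array}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\Min}{Min}
\DeclareMathOperator{\Co}{Co}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{The facets of the Leech contact polytope, counted by hand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dutour Sikiri\'c, Sch\"urmann and Vallentin found by computer that the convex hull of the shortest vectors of the Leech lattice has $232$ orbits of facets. We deduce this by hand from the classical classification of the holes of the lattice.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Lambda$ be the Leech lattice, and let $\Min\Lambda$ be the set of its $196560$ vectors of squared length~$4$. The convex hull of $\Min\Lambda$ is the \textit{contact polytope}. We write $\Co_0$ for the group of linear isometries of $\Lambda$ and $\Co_\infty$ for the group of affine isometries.

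The \textit{holes} of $\Lambda$ are the vertices of its Voronoi cells. Conway, Parker and Sloane showed that the covering radius is $\sqrt2$ and that there are $23$ classes of \textit{deep} holes, where it is attained. Borcherds, Conway and Queen listed the $284$ classes of the other, \textit{shallow}, holes \cite[Chapters 23, 25]{CS}. For the contact polytope the corresponding result is the following.

\begin{theorem}[Dutour Sikiri\'c, Sch\"urmann, Vallentin \cite{DSV}]\label{th:main}
The facets of the contact polytope of $\Lambda$ fall into $232$ orbits under $\Co_0$.
\end{theorem}

The proof in \cite{DSV} is a recursive polyhedral computation, combined with isomorphism tests in a permutation group of degree $196560$. We know of no other proof. The one given here uses no computer.

The facets correspond to the vertices of the polar polytope
\[
P=\{x\in\RR^{24}: x\cdot v\le 2\text{ for all }v\in\Min\Lambda\},
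\]
which contains the Voronoi cell of the origin. As in \cite{DSV}, a vertex of $P$ is \textit{shared} if it is a vertex of this cell, and \textit{additional} otherwise. We prove a refinement of Theorem~\ref{th:main}.

\begin{theorem}\label{th:fine}
The shared vertices of $P$ form $139$ orbits with $x\cdot x<2$ and $25$ orbits with $x\cdot x=2$. The additional vertices have $x\cdot x>2$. They form $55$ orbits given by fundamental weights of Dynkin diagrams, and $13$ other orbits.
\end{theorem}

The main point is that the additional vertices, although they are not holes, are controlled by the deep holes. With one exception, we describe each of them by a real function on a single affine Dynkin diagram. If the function is nonnegative, it is a fundamental weight. A maximum principle shows that it can take negative values on only three diagrams, and there it can be written down.

We quote the classification of holes, a substantial result which Shimada \cite{Shi} has reconfirmed. The list of shallow holes is used only for the number $139$. We also quote the traces of the involutions of $\Co_0$ and three standard theorems stated in Section~\ref{sec:techniques}.

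Several tools are borrowed. The Lorentzian model is Conway's \cite[Chapter 27]{CS}, and the description of faces by diagrams is Vinberg's \cite{Vin}. Growing a chain node by node while recording the nodes not joined to it is the method of \cite[Chapter 23]{CS}. The resulting graphs also occur in \cite[Chapter 28]{CS} and in Borcherds' work \cite{B87,B98}, whose approach to orbits of subdiagrams we follow. For recent work on Lorentzian lattices and graphs of Leech vectors see Basak and McCammond \cite{BM}.

Section~\ref{sec:shared} treats the shared vertices and Section~\ref{sec:additional} the additional ones. Section~\ref{sec:techniques} contains the count of diagrams that gives the number $55$.

\section{Shared vertices}\label{sec:shared}

\subsection{Diagrams}

Let $L=\Lambda\oplus\ZZ^2$, where $(\lambda,m,n)$ has norm $\lambda\cdot\lambda-2mn$ and \textit{height} $m$. This is the even unimodular lattice of signature $(25,1)$. The \textit{nodes} are the vectors $r_\lambda=(\lambda,1,\frac12\lambda\cdot\lambda-1)$ with $\lambda\in\Lambda$. They satisfy
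\[
(r_\lambda,r_\mu)=2-\tfrac12\|\lambda-\mu\|^2 ,
\]
and $\Co_\infty$ acts on $L$ by permuting them. We join distinct nodes $r,r'$ by $-(r,r')\ge0$ edges. A \textit{diagram} is a finite set of nodes with the induced graph. For a nonempty diagram $R$, let $\Gamma(R)$ be the set of nodes orthogonal to all of $R$.

A diagram is \textit{spherical} if its Gram matrix is positive definite. Its components are then of types $a_n,d_n,e_n$. An \textit{affine} diagram is one of the connected extended diagrams $A_n,D_n,E_n$, which have $n+1$ nodes. We write $n_i$ for the usual marks on its nodes and call a node \textit{special} if its mark is $1$. A diagram whose edges have multiplicity at most $2$ is spherical or contains an affine diagram.

\begin{lemma}\label{lem:basic}
\textup{(a)} A linearly dependent diagram contains two disjoint nonspherical diagrams. A diagram spanning a positive definite space is spherical.

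\textup{(b)} If $R$ contains an $a_3$, then $\Gamma(R)$ has only simple edges.
\end{lemma}

\begin{proof}
(a) A relation expresses a vector $v$ as a positive combination of each of two disjoint sets of nodes. Heights show that both sets are nonempty and that $v\ne0$. Multiplying the two expressions gives $(v,v)\le0$.

(b) Translate an edge of the $a_3$ to $\{r_0,r_u\}$, so that $u\cdot u=6$. The nodes orthogonal to it are the $r_v$ with $v\in\Min\Lambda$ and $v\cdot u=3$. Two of them are joined by $2-v\cdot v'$ edges, and $\|u-v-v'\|^2=2+2v\cdot v'$ is $0$ or at least $4$. So a multiple edge forces $\{v,v'\}$ to have the same midpoint as $\{0,u\}$. This cannot hold for both edges of the $a_3$.
\end{proof}

For a node $o$ put
\[
C(o)=\{y\in L\otimes\RR:(y,o)=0,\ (y,r)\le0\text{ for all }r\in\Gamma(o)\},
\]
and for $y\in C(o)$ put $I(y)=\{r\in\Gamma(o):(y,r)=0\}$. If $o=r_0$, then $\Gamma(o)$ consists of the $r_v$ with $v\in\Min\Lambda$, and $y=(x,1,1)$ satisfies
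\[
(y,o)=0,\qquad (y,r_v)=x\cdot v-2,\qquad (y,y)=x\cdot x-2 .
\]
Thus $C(r_0)$ is the cone over $P$, and its nonzero elements have positive height. We call a nonzero $y\in C(o)$, taken up to positive multiples, a \textit{vertex} if $I(y)$ has rank $24$. We have to count the $\Co_\infty$-orbits of pairs $(o,y)$ with $y$ a vertex.

\subsection{Holes}

We identify a hole with the diagram of its nearest lattice points. The following facts are from \cite[Chapters 16, 23--25]{CS}; see also \cite{B85} and \cite[Section 2]{Shi}.

\smallskip
(H1) The shallow holes are the spherical diagrams with $25$ nodes. The classes that have a component $a_1$ are the $95$ in Table~1 and the $35$ in Table~2, and their stabilizers have the orders $g$ stated in Table~2. This is part of \cite[Table 25.1]{CS}.

\smallskip
(H2) Every affine diagram $K$ is a component of a unique deep hole, namely $K\cup\Gamma(K)$. The components of a deep hole are affine, their subscripts sum to $24$, and the null vector $z=\sum_{i\in K}n_i\,i$ is the same for all of them. There is one class for each of the types
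\begin{gather*}
A_1^{24},\ A_2^{12},\ A_3^8,\ A_4^6,\ D_4^6,\ A_5^4D_4,\ A_6^4,\ A_7^2D_5^2,\ A_8^3,\ A_9^2D_6,\ D_6^4,\ E_6^4,\\
A_{11}D_7E_6,\ A_{12}^2,\ D_8^3,\ A_{15}D_9,\ A_{17}E_7,\ D_{10}E_7^2,\ D_{12}^2,\ A_{24},\ D_{16}E_8,\ E_8^3,\ D_{24}.
\end{gather*}

(H3) Let $r$ be a node outside a deep hole, joined to $i$ by $m_i(r)$ edges. Then $-(r,z)=\sum_{i\in K}n_im_i(r)>0$ for each component $K$. If this number is $1$, we call $r$ a \textit{glue node}. The glue nodes correspond to the words $c$ of the glue code of the associated Niemeier lattice \cite[Table 16.1]{CS}. The node $c$ is joined to the special node $[c_K]$ of each $K$. Two glue nodes have inner product $2-\frac12N(c-c')$, where $N$ is the minimal norm of a glue class. The stabilizer of the hole consists of the translations by codewords, extended by those symmetries of the finite Dynkin diagram that preserve the code. It contains $c\mapsto-c$ and is transitive on the components of each type.

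\smallskip
(H4) In a deep hole with at least two components, every special node is joined to a glue node, with three exceptions. In $A_{15}$ this holds for every second node, in $A_{17}$ for every third node, and in $D_{16}$ for one leaf at each end. In these three cases the glue node is unique.

\smallskip
We note two consequences.

\begin{lemma}\label{lem:glue}
\textup{(a)} Let $r$ lie outside a deep hole and be joined to just one node $i$ of a component $K$. If $i$ is special and $K\cap\Gamma(i)$ contains an $a_3$, then $r$ is a glue node.

\textup{(b)} No affine diagram $A_2$ or $A_3$ is orthogonal to an $a_4$.
\end{lemma}

\begin{proof}
Part (a) follows from Lemma~\ref{lem:basic}(b). Part (b) holds because the holes $A_2^{12}$ and $A_3^8$ contain no $a_4$.
\end{proof}

\subsection{The count}

\begin{proposition}\label{prop:shared}
The vertices with $(y,y)\le 0$ are shared. There are $25$ orbits with $(y,y)=0$ and $139$ orbits with $(y,y)<0$.
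\end{proposition}

\begin{proof}
Suppose that $(y,y)=0$. Then $I(y)\cup\{o\}$ spans the degenerate space $y^\perp$, so it contains an affine diagram, and $y$ is the null vector of a deep hole containing $o$. Conversely, this null vector lies in $C(o)$, and $I(y)$ is the hole without $o$ and its neighbours. If $o$ has $k$ neighbours in the hole, the rank of $I(y)$ is $24-k$ for a connected hole and $25-k$ otherwise. So we count nodes with exactly one neighbour in disconnected deep holes.

By (H2)--(H4), the hole $A_1^{24}$ gives one orbit. The components $D_n$ with $n\le12$ occur in ten holes and give one orbit in each. The component $D_{16}$ gives two orbits. The components $E_6,E_7,E_8$ occur in two holes each, and give one, two and three orbits per hole. The total is $1+10+2+2+4+6=25$.

Suppose that $(y,y)<0$. By Lemma~\ref{lem:basic}(a), $I(y)\cup\{o\}$ is a shallow hole in which $o$ is a component $a_1$. Conversely, every such hole gives a vertex. So we count the orbits of the stabilizer of each shallow hole on its components $a_1$. The $95$ holes of Table~1 give one orbit each. It remains to check that in Table~2 the nine starred holes give two orbits and the others give one.

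This is clear for the six holes with $g=1$.

Next take the seven holes with $g=2$. An involution of $\Co_0$ has trace $\pm8$, $0$ or $-24$ \cite{Atlas}. Hence an involution of a shallow hole fixes exactly $1$ or $9$ of its nodes. In the first four types, the components other than $a_1$ already contain at least $9$ fixed nodes, so the two $a_1$ are exchanged. If they were fixed in $e_6^2a_{11}a_1^2$ or $a_{19}a_4a_1^2$, the number of fixed nodes would be $3$, $7$ or at least $11$. In $e_7d_8^2a_1^2$, the involution fixes the $7$ nodes of $e_7$. It must therefore exchange the two $d_8$ and fix both $a_1$.

Each of the other $22$ holes is obtained from a deep hole by deleting one node from each component and adding the glue node $0$. Table~2 gives the deleted nodes and symmetries of the glue code. Those symmetries that preserve the deleted set are transitive on the components $a_1$, except in the two starred cases. In $a_7^2a_5a_3a_1^3$, a group of order $4$ acts nontrivially on three nodes, so it has two orbits. In $a_1^{25}$, the value of $g$ shows that the stabilizer is $M_{24}$, whose orbits have sizes $1$ and $24$.

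The total is $95+35+9=139$.
\end{proof}

\section{Additional vertices}\label{sec:additional}

The remaining vertices have $(y,y)>0$. They are additional because the covering radius is $\sqrt2$. For such a vertex, $I(y)$ spans a space of signature $(23,1)$, so it is not spherical.

\subsection{The weight vertices}

Let $R$ be a connected spherical diagram with a leaf $o$, and let $u$ be the neighbour of $o$ in $R$. Let $\omega$ be the vector in the span of $R$ that satisfies $(\omega,u)=1$ and is orthogonal to the other nodes of $R$. This fundamental weight is a combination of all nodes of $R$ with positive coefficients. Therefore
\[
\omega\in C(o),\qquad I(\omega)=(R\setminus\{o,u\})\cup\Gamma(R).
\]
So $\omega$ is a vertex exactly when $\Gamma(R)$ spans $R^\perp$. In that case we call $R$ \textit{full} and $\omega$ a \textit{weight vertex}.

The pair $(o,\omega)$ determines $R$. Indeed, $u$ is the only node with $(\omega,u)>0$, and $R\setminus\{o,u\}$ is the union of the components of $I(\omega)$ joined to $u$.

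\begin{proposition}\label{prop:full}
All diagrams of types $a_2,\dots,a_{10}$, $d_4,\dots,d_{14}$, $e_6,e_7,e_8$ are full. There are $55$ orbits of full diagrams with a marked leaf, and hence $55$ orbits of weight vertices.
\end{proposition}

The proof is in Section~\ref{sec:techniques} and does not use the rest of this section.

\subsection{The exceptional vertex}

Suppose that $I(y)$ has an edge of multiplicity at least $3$. Take $o=r_0$ and $y=(x,1,1)$. The edge gives $v,v'\in\Min\Lambda$ with $v\cdot v'\le-1$ and $x\cdot v=x\cdot v'=2$. Then $u=v+v'$ satisfies $x\cdot u=4$. So $u$ is neither zero nor a shortest vector, and $u\cdot u=6$.

Let $R=\{r_0,r_u\}$. If $r_w\in\Gamma(R)$, then both $w$ and $u-w$ are shortest vectors, and $x\cdot u=4$ forces $x\cdot w=2$. Since $R$ is full, $y$ lies in its span. Thus $y$ is the weight vertex of $a_2$. This is the exceptional vertex $x=\frac23u$ of \cite{DSV}.

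\subsection{The other vertices}

For every other vertex with $(y,y)>0$, the diagram $I(y)$ contains an affine diagram. Let $K'$ be any affine diagram in $I(y)$. Its deep hole contains $o$ in a component $K\ne K'$.

For each component $K''\neq K$, the sum $\sum_{i\in K''}n_i(y,i)=(y,z)=0$ has nonpositive terms. So $K''\subseteq I(y)$. By (H2) it follows that $y$ lies in the span of $K$:
\[
y=\sum_{i\in K}y_i\,i,\qquad (y,r)=-\sum_{i\in K}y_im_i(r)\quad\text{for }r\notin K .
\]

\begin{lemma}\label{lem:positive}
The vertex $y$ is a weight vertex if and only if all $y_i$ are nonnegative.
\end{lemma}

\begin{proof}
If $y$ is the weight vertex of $R$, then $K'\subseteq\Gamma(R)$. Hence $R\subseteq K$, and all $y_i\ge0$.

Conversely, let all $y_i\ge0$, and let $R$ be the support. No node of $I(y)\setminus R$ is joined to $R$. So every vector in the span of $R$ that is orthogonal to $o$ and to $I(y)\cap R$ is a multiple of $y$. As $z$ is not such a multiple, $R\ne K$, and $R$ is spherical.

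Since $\sum y_i(y,i)=(y,y)>0$, the set $R$ contains a neighbour $u$ of $o$ with $(y,u)>0$. Then $(y,o)=0$ gives $o\in R$. By counting dimensions, $u$ is the only node of $R$ outside $I(y)\cup\{o\}$. So $y$ is a multiple of the fundamental weight at $u$, its support $R$ is connected, and $o$ is a leaf of $R$.
\end{proof}

\begin{lemma}\label{lem:max}
If some $y_i$ is negative, then $K$ is $A_{15}$, $A_{17}$ or $D_{16}$. In the last case, $y$ is negative at a leaf that is different from $o$ and is joined to no glue node.
\end{lemma}

\begin{proof}
Let $i\ne o$. If a node outside the hole is joined to $i$ and to no other node of $K$, it lies in $\Gamma(o)$ and gives $y_i\ge0$. This applies when $i$ is joined to a glue node. It also applies to the nonspecial leaves of $E_7$ and $E_8$. For these, $K\setminus\{i\}$ is $a_7$, $a_8$ or $d_8$. It is therefore full, and so some node of $\Gamma(K\setminus\{i\})$ is not orthogonal to $z$.

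By $(y,o)=0$, the coefficient $y_o$ is nonnegative if all the others are. With (H4), this settles the components $A_n$.

Now let $K$ be a tree, rooted at $o$. Let $i\in K\cap\Gamma(o)$ have parent $i'$, and let $T$ consist of $i$ and its descendants. Each $2n_j$ is the sum of the marks of the neighbours of $j$, so
\begin{equation}\label{eq:mono}
0\ge\sum_{j\in T}n_j(y,j)=n_{i'}y_i-n_iy_{i'} .
\end{equation}
Thus $y_i/n_i$ does not decrease along the way from a leaf to a neighbour of $o$. If $y$ is nonnegative at all leaves other than $o$, it is nonnegative everywhere. By (H4) and the first paragraph, this can fail only as stated.
\end{proof}

From now on $y$ is not a weight vertex. The two lemmas apply to every choice of $K'$. So the only affine diagrams in $I(y)$ are $D_9$, $E_7$ and $E_8$, the partners of $A_{15}$, $A_{17}$ and $D_{16}$. Consequently:
\begin{quote}
$(*)$ $I(y)$ is a forest with simple edges and degrees at most $3$. It contains no $E_6$, and any two branch nodes in one component are at distance~$5$.
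\end{quote}
A node of $I(y)$ outside the hole is joined to $K'$, and by $(*)$ it is joined to only one node of $K'$. If $K'$ is $D_9$ or $E_7$, then $(*)$ forces that node to be special. Hence:
\begin{quote}
$(**)$ If $K'$ is $D_9$ or $E_7$, every node of $I(y)$ outside the hole is a glue node.
\end{quote}

Let $Y(a,b)$ be the tree with one branch node and legs of lengths $1,a,b$. Let $T(a,b)$ be the tree with two branch nodes at distance $5$, whose outer legs have lengths $1,a$ at one of them and $1,b$ at the other.

\begin{proposition}\label{prop:eleven}
If $I(y)$ contains a $D_9$, it contains an $E_7$. The vertices that are not weight vertices and for which $I(y)$ contains an $E_7$ form $11$ orbits. Their diagrams are
\[
T(a,16-a)\ \ (1\le a\le8),\qquad Y(3,19),\qquad Y(6,16),\qquad Y(4,17)\,a_1 .
\]
\end{proposition}

\begin{proof}
Let $K'$ be $D_9$ or $E_7$. Then $K$ is a cycle of length $h=16$ or $18$, which we label by $\ZZ/h$ with $o=0$. We have $y_0=\frac12(y_1+y_{h-1})$. The nodes $2,\dots,h-2$ say that the sequence $y_1,\dots,y_{h-1}$ is convex. The glue nodes say that it is nonnegative at the \textit{glue positions}, which form a residue class modulo $2$ or $3$ respectively.

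Suppose that the sequence bends at $\kappa$ places. The sequences that are linear away from these places form a space of dimension $\kappa+2$. Since $y$ is a vertex, $(**)$ shows that it vanishes at $\kappa+1$ or more glue positions in $[1,h-1]$. A convex sequence with a negative term has at most two zeros. So either the sequence is linear and vanishes at the first or last glue position, or it has one bend, between zeros at consecutive glue positions.

If $h=16$, then in both cases one of these zeros $j$ belongs to $I(y)$. The node $j$ and its glue node prolong a leaf of $K'=D_9$ to a leg of length $3$. This produces an $E_7$.

Let $h=18$. Up to scaling and the reflection $j\mapsto-j$, we have found $16$ sequences:
\[
y_j=j-p\quad(p=2,3),\qquad y_j=\max\{2(k-1-j),\ j-k-2\}\quad(2\le k\le15).
\]
Each of them determines the glue positions. The stabilizer of the hole induces all symmetries of the cycle that preserve the glue positions. So each sequence represents at most one orbit of triples $(o,y,K')$, and different sequences represent different orbits.

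We show that all $16$ occur. Let $y$ be given by one of them. It satisfies the inequalities of $C(o)$ that come from the hole and from the glue nodes. Let $\tau\ge0$ be minimal with $y'=y+\tau z\in C(o)$, and suppose that $\tau>0$. Then $I(y')$ contains a node $r$ outside the hole that is not a glue node. There are two cases.
\begin{itemize}
\item All $y'_j\ge0$. The minimum of the $y_j$ is attained only once, so $r$ is joined to only one node of $K$. This contradicts Lemma~\ref{lem:glue}(a).
\item Some $y'_j<0$. Write $y'$ as a sum of vertices. All of them are orthogonal to $K'$ and $r$, and one has a negative coefficient. This contradicts $(**)$.
\end{itemize}
So $y\in C(o)$. It is a vertex because its bends and zeros determine it.

The code of $A_{17}E_7$ is generated by $[3\,1]$, which has norm $4$. Thus glue nodes at consecutive glue positions are not joined to each other, and they are joined to opposite ends of $E_7$. We read off $I(y)$:
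\[
\begin{array}{c|c|c|c|c}
p=2&p=3&2\le k\le13&k=14&k=15\\ \hline
Y(3,19)&T(3,13)&T(k+2,14-k)&Y(6,16)&Y(4,17)\,a_1
\end{array}
\]
For $3\le a\le7$, the tree $T(a,16-a)$ occurs twice in this list. It contains two copies of $E_7$ that no automorphism exchanges. So a single orbit of vertices with this diagram accounts for both entries. The other six diagrams occur once each.
\end{proof}

\begin{proposition}\label{prop:two}
The remaining vertices form two orbits, both with diagram $Y(2,19)\,a_1$.
\end{proposition}

\begin{proof}
Now $K'=E_8$ and $K=D_{16}$, and $I(y)$ contains neither $D_9$ nor $E_7$. By $(*)$, the component of $I(y)$ containing $K'$ is $Y(2,b)$ for some $b$. So $I(y)$ has at most one node outside the hole, and such a node is a glue node. The span of $K$ has dimension $17$. Hence $|I(y)\cap K|\ge14$, and in case of equality $I(y)$ contains a glue node.

Write $K$ as a path $c_1,\dots,c_{13}$ with leaves $\alpha,\beta$ at $c_1$ and $\alpha',\beta'$ at $c_{13}$. Let $\alpha,\alpha'$ be the leaves joined to glue nodes. By Lemma~\ref{lem:max} and symmetry, we may assume that $\beta\ne o$ and $y_\beta<0$.

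The set $K\cap\Gamma(o)$ has $16-\deg o$ nodes, so $o$ is not a branch node and $\beta\in\Gamma(o)$. We have $y_{c_1}\ge0$ by \eqref{eq:mono}, starting from $\alpha$ if $o\ne\alpha$ and from $\alpha'$ if $o=\alpha$. Hence $(y,\beta)<0$. It follows that $o$ is a leaf, and that $I(y)$ contains a glue node and all nodes of $K\cap\Gamma(o)$ except $\beta$.

If $o=\alpha$, these equations make $y$ a positive multiple of $-\beta$, which has negative height. So $o$ is $\alpha'$ or $\beta'$. The equations now give
\[
y_{c_j}=2y_\alpha+(j-1)(y_\alpha-y_\beta),\qquad y_{\alpha'}=y_{\beta'}=\tfrac12y_{c_{13}}>0 .
\]
So the glue node in $I(y)$ is the one at $\alpha$. After scaling,
\[
y_\alpha=0,\qquad y_\beta=-1,\qquad y_{c_j}=j-1,\qquad y_{\alpha'}=y_{\beta'}=6 .
\]

Conversely, this vector lies in $C(o)$ for both choices of $o$. Suppose that $r\in\Gamma(o)$ has $(y,r)>0$. Then $r$ is outside the hole and is joined to $\beta$. Two nodes of $\Gamma(o)$ are joined by at most $6$ edges, so $r$ is not joined to $c_7,\dots,c_{13}$. By Lemma~\ref{lem:basic}(b), $m_\beta(r)=1$. Hence $r$ is joined to no node of $K$ except $\beta$ and possibly $\alpha$ or $c_1$, again by simple edges. An edge to $\alpha$ or $c_1$ would contradict Lemma~\ref{lem:glue}(b). So $r$ is a glue node at $\beta$, and there is no such node.

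Thus $y$ is a vertex, and $I(y)$ contains $Y(2,19)\,a_1$, which has $24$ nodes. The diagrams in Proposition~\ref{prop:eleven} also have $24$ nodes and differ from this one. So $y$ is new, and by the first paragraph $I(y)=Y(2,19)\,a_1$. This diagram contains only one affine diagram, so $(o,y)$ determines the hole. The two choices of $o$ are inequivalent, since $\alpha'$ is joined to a glue node and $\beta'$ is not.
\end{proof}

Propositions~\ref{prop:shared}, \ref{prop:full}, \ref{prop:eleven} and~\ref{prop:two} give Theorem~\ref{th:fine}. Since $139+25+55+11+2=232$, Theorem~\ref{th:main} follows.

\section{Diagram techniques}\label{sec:techniques}

It remains to prove Proposition~\ref{prop:full}. We use three theorems.
\begin{itemize}
\item (Conway \cite[Chapter 27]{CS}) The nodes are the simple roots of the reflection group $W$ of $L$, and $O(L)=\{\pm1\}\times(W\rtimes\Co_\infty)$.
\item (Nikulin \cite[Theorem 1.14.4]{Nik}) Let $M$ be an even positive definite lattice of rank $k$ whose discriminant group is generated by $24-k$ elements. Then any two primitive embeddings of $M$ into $L$ differ by an element of $O(L)$.
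\item (Howlett \cite{How}, Deodhar \cite{Deo}; see \cite{B98}) If an element of $W$ maps one spherical diagram onto another, the two are connected by a sequence of \textit{moves} $R\mapsto\sigma(R)$. Here $\sigma$ is the opposition involution of a spherical diagram $R\cup\{r\}$.
\end{itemize}
The involution $\sigma$ is the nontrivial symmetry on $a_n$ for $n\ge2$, on $d_n$ for odd $n$, and on $e_6$. It is trivial on the other connected diagrams.

Call a diagram \textit{standard} if it arises from a component $K$ of a disconnected deep hole by deleting a node $w$ that is joined to a glue node. Standard diagrams exist for the types $a_2,\dots,a_9$, $d_4,\dots,d_{10}$, $e_6,e_7,e_8$. A standard diagram $R$ is full, since the other components and the glue node already have rank $26-|R|$. Its involution $\sigma$ is induced by an element of $\Co_\infty$, namely $c\mapsto-c$ when $w=[0]$.

\subsection{Small diagrams}

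The code of $A_9^2D_6$ is generated by $[240]$, $[501]$ and $[053]$. The norm of the class $j$ of $A_9$ is $j(10-j)/10$. The classes $1,2,3$ of $D_6$ have norms $\frac32,1,\frac32$.

Label the first cycle $v_0,\dots,v_9$. Let $v_{10}$ be a node that prolongs the standard chain $v_1,\dots,v_9$ to an $a_{10}$. It is not joined to $v_0$, by Lemmas~\ref{lem:basic}(b) and~\ref{lem:glue}(b). Hence
\begin{equation}\label{eq:v10}
v_{10}\text{ is one of the glue nodes }[981],\ [932].
\end{equation}
The translation by $[053]$ fixes the first cycle and exchanges these two nodes.

\begin{lemma}\label{lem:trans}
The group $\Co_\infty$ is transitive on the diagrams of each of the types $a_2,\dots,a_9$, $d_4,\dots,d_{15}$, $e_6,e_7,e_8$.
\end{lemma}

\begin{proof}
Such a diagram $R$ defines a face of the chamber of $W$, so it is a simple system for the roots in its real span. The only proper even overlattices of these root lattices occur for $a_7$, $a_8$ and $d_8$, and they contain further roots. So $R$ spans a primitive sublattice. By the three theorems, any two diagrams of one type are related by $\Co_\infty$ and moves. It suffices to find, for each type, an orbit that is closed under moves.

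No move changes a diagram $e_n$, or a diagram $d_n$ with $n\ne5$.

The standard diagrams $a_9$ form one orbit. A move can change one of them only inside an $a_{10}$, where it gives the chain $v_2,\dots,v_{10}$ with $v_{10}$ as in \eqref{eq:v10}. The codeword $[741]$ has norm $6$. So the glue node $v_{10}-[741]$ is joined to $v_{10}$ and to $v_2$, and it closes this chain to an $A_9$. The new chain is therefore standard.

Now treat $d_5,a_8,a_7,\dots,a_2$ in this order. A connected spherical diagram $R\cup\{r\}$ is then of a type that has already been treated and has a standard representative. So its involution $\sigma$ is induced by $\Co_\infty$, and the move stays in the orbit.
\end{proof}

In particular, the diagrams $a_2,\dots,a_9$ are full and give one orbit with a marked leaf each. The diagrams $e_6,e_7,e_8$ are full and give $2+3+3=8$ orbits.

If $R$ is full and contains an $a_3$, then $\Gamma(R)$ contains an affine diagram, so $R$ lies in a disconnected deep hole. This leaves only $d_n$ with $n\le16$ and $a_n$ with $n\le17$.

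\subsection{The diagrams $d_n$}

The code of $D_{10}E_7^2$ is $\{[000],[110],[301],[211]\}$. Take $d_{10}=D_{10}\setminus\{[0]\}$. By Lemma~\ref{lem:glue}(a), $\Gamma(d_{10})$ consists of the two $E_7$ and the glue node $[000]$. This is a path $t_1,\dots,t_{15}$ with one extra leaf at each of $t_4$ and $t_{12}$. In this tree the glue node $[211]$, of norm $4$, is joined only to $t_1$ and $t_{15}$.

Adding $[211],t_1,t_2,t_3,t_4$ in turn gives $d_{11},\dots,d_{15}$. The sets $\Gamma(d_n)$ then have $15,14,13,12,10$ nodes. They are linearly independent by Lemma~\ref{lem:basic}(a), since every affine diagram in the tree has at least $8$ nodes. So $d_{11},\dots,d_{14}$ are full and $d_{15}$ is not.

A full $d_{16}$ is the component $D_{16}$ of $D_{16}E_8$ with a leaf deleted. By Lemma~\ref{lem:glue}(a), it is full exactly when that leaf is joined to a glue node. This gives one orbit.

It remains to mark a leaf. The three leaves of $d_4$ are equivalent, by the symmetry of order $3$ of $D_4^6$. The symmetry of $D_{10}E_7^2$ that exchanges the two $E_7$ fixes $[211]$ and exchanges the two short legs of $d_5,\dots,d_{11}$.

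A symmetry of $d_{12}$ fixes $t_1$, and so it fixes the tree $\Gamma(d_{10})$ pointwise. It then fixes the four glue nodes, and hence all leaves of $D_{10}$. So for $n\ge12$ the three leaves of $d_n$ are inequivalent. Altogether $d_4$, then $d_5,\dots,d_{11}$, then $d_{12},d_{13},d_{14},d_{16}$ give $1+7\cdot2+4\cdot3=27$ orbits.

\subsection{The long chains}

We count chains $v_1,\dots,v_n$ with marked leaf $v_1$ and $10\le n\le17$. Put $\Gamma_n=\Gamma(\{v_1,\dots,v_n\})$. By Lemma~\ref{lem:trans} and \eqref{eq:v10}, we may assume that $v_1,\dots,v_9$ is our standard chain and that $v_{10}=[981]$.

By Lemma~\ref{lem:glue}(a), $\Gamma_9$ has the following $19$ nodes:
\begin{itemize}
\item the second cycle $b_0,\dots,b_9$;
\item the component $D_6$, a path $s_1,s_2,s_3$ with leaves $l_0,l_2$ at $s_1$ and $l_1,l_3$ at $s_3$;
\item the glue node $g_1=[000]$, joined to $b_0,l_0$, and the glue node $g_2=[053]$, joined to $b_5,l_3$.
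\end{itemize}
The words $[053]$, $[981]$, $[932]$ have norm $4$, so $g_1,g_2,v_{10}$ are pairwise not joined. The neighbours of $v_{10}$ in $\Gamma_9$ are thus $b_8$ and $l_1$. Only the identity automorphism of the graph $\Gamma_9$ preserves this pair. So different continuations of the chain are inequivalent.

The node $v_{n+1}$ is any neighbour of $v_n$ in $\Gamma_{n-1}$, and $\Gamma_n$ arises from $\Gamma_{n-1}$ by removing all these neighbours. Starting from $|\Gamma_{10}|=17$, we obtain all continuations up to $n=17$:
\[
\begin{array}{ccccccc|ccccccc}
v_{11}&v_{12}&v_{13}&v_{14}&v_{15}&v_{16}&v_{17}&\multicolumn{7}{c}{|\Gamma_{11}|,\ \dots,\ |\Gamma_{17}|}\\ \hline
b_8&b_7&b_6&b_5&b_4&b_3&b_2&\mathbf{15}&\mathbf{14}&\mathbf{13}&11&10&9&8\\
b_8&b_7&b_6&b_5&g_2&l_3&s_3&15&14&13&11&10&9&8\\
b_8&b_9&b_0&b_1&b_2&b_3&b_4&15&\mathbf{14}&12&11&10&9&8\\
b_8&b_9&b_0&g_1&l_0&s_1&s_2&15&14&12&11&10&8&7\\
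b_8&b_9&b_0&g_1&l_0&s_1&l_2&15&14&12&11&10&8&8\\
l_1&s_3&s_2&s_1&l_2&&&\mathbf{16}&\mathbf{14}&\mathbf{13}&11&\mathbf{11}&&\\
l_1&s_3&s_2&s_1&l_0&g_1&b_0&16&14&13&11&10&9&7\\
l_1&s_3&l_3&g_2&b_5&b_6&b_7&16&14&\mathbf{13}&\mathbf{12}&10&9&\mathbf{9}\\
l_1&s_3&l_3&g_2&b_5&b_4&b_3&16&14&13&12&10&9&8
\end{array}
\]

Every affine diagram in $\Gamma_{10}$ has at least $8$ nodes, except for the $E_6$ formed by $b_3,\dots,b_7,g_2,l_3$. By Lemma~\ref{lem:basic}(a), $\Gamma_n$ is linearly independent for $n\ge12$. So is $\Gamma_{11}$ if $v_{11}=b_8$, and so is $\Gamma_{11}\setminus\{l_3\}$ if $v_{11}=l_1$.

Hence for $n\ge11$ a chain is full exactly when $|\Gamma_n|\ge26-n$. There are $11$ such chains, marked in bold at their first occurrence. The chain $a_{10}$ is full too, since $\Gamma_{10}$ contains a set $\Gamma_{11}$ of rank $15$ and a node not orthogonal to $v_{11}$.

The chains $a_2,\dots,a_{10}$, the longer chains, the $d_n$ and the $e_n$ give $9+11+27+8=55$ orbits. This proves Proposition~\ref{prop:full}. \qed

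\section*{Tables}

The tables record the part of the classification of shallow holes used in (H1). The types and group orders were recomputed by hand, by deleting nodes from diagrams $\Gamma(R)$ and from deep holes, rather than transcribed. The proof takes them, and their completeness, from \cite[Table 25.1]{CS}. As an independent check, sorting the $139$ orbits by radius reproduces the radii in rows $20k+1,\dots,20k+4$ of \cite[Table 1]{DSV} for $k=2,\dots,8$.

\bigskip
\noindent\textsc{Table 1.} The $95$ classes with exactly one component $a_1$, which is omitted. The number of classes in each group is in brackets.

\begin{itemize}\raggedright
\item[(15)] $e_8^3$, $e_8^2a_8$, $e_8^2a_6a_2$, $e_8e_7a_9$, $e_8e_7a_7a_2$, $e_8e_6a_{10}$, $e_8e_6a_8a_2$, $e_8d_{16}$, $e_8d_{14}a_2$, $e_8d_5a_{11}$, $e_8d_5a_9a_2$, $e_8a_{16}$, $e_8a_{14}a_2$, $e_8a_{12}a_4$, $e_8a_{10}a_4a_2$.
\item[(16)] $e_7^2d_{10}$, $e_7^2d_8a_2$, $e_7d_{14}a_3$, $e_7d_{10}d_7$, $e_7d_{10}a_4a_3$, $e_7d_8d_6a_3$, $e_7d_8a_9$, $e_7d_8a_7a_2$, $e_7d_8a_5a_4$, $e_7d_7a_7a_3$, $e_7a_{17}$, $e_7a_{13}a_4$, $e_7a_{10}a_7$, $e_7a_9a_4^2$, $e_7a_7^2a_3$, $e_7a_7a_6a_4$.
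\item[(9)] $e_6^4$, $e_6^3a_6$, $e_6^2a_8a_2^2$, $e_6^2a_7a_5$, $e_6d_{14}a_4$, $e_6d_8a_5^2$, $e_6d_7a_{11}$, $e_6d_5a_{13}$, $e_6d_5a_{11}a_2$.
\item[(18)] $d_{24}$, $d_{22}a_2$, $d_{16}a_8$, $d_{16}a_6a_2$, $d_{14}d_{10}$, $d_{14}d_5a_5$, $d_{14}a_{10}$, $d_{14}a_6a_4$, $d_{13}a_{11}$, $d_{13}a_9a_2$, $d_{12}^2$, $d_{12}d_{10}a_2$, $d_{10}d_9a_5$, $d_{10}d_8d_6$, $d_{10}d_6a_5a_3$, $d_{10}a_{11}a_3$, $d_{10}a_9a_3a_2$, $d_{10}a_6a_5a_3$.
\item[(11)] $d_9a_{15}$, $d_9a_9a_6$, $d_8^3$, $d_8^2d_6a_2$, $d_8d_6^2d_4$, $d_8d_6d_5a_5$, $d_7a_{17}$ (two classes), $d_7a_{15}a_2$, $d_7a_{11}a_6$, $d_7a_7^2a_3$.
\item[(14)] $d_6^4$, $d_6^3d_4a_2$, $d_6^2d_4a_5a_3$, $d_6a_9^2$, $d_5^2a_7^2$, $d_5a_{11}a_5a_3$, $d_5a_{11}a_4a_2^2$, $d_5a_9a_7a_3$, $d_5a_9a_4^2a_2$, $d_5a_7^2a_3a_2$, $d_4^6$, $d_4a_{11}a_9$, $d_4a_9^2a_2$, $d_4a_5^4$.
\item[(12)] $a_{24}$, $a_{21}a_3$, $a_{18}a_6$, $a_{17}a_4a_3$, $a_{14}a_4^2a_2$, $a_{13}a_7a_4$, $a_{12}^2$, $a_8^3$, $a_6^4$, $a_4^6$, $a_3^8$, $a_2^{12}$.
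\end{itemize}

\bigskip
\noindent\textsc{Table 2.} The $35$ classes with several components $a_1$. Each type is a single class. A star marks two orbits on these components.

\begin{itemize}\raggedright
\item[$g=1$:] $e_8a_{13}a_2a_1^2\,{}^*$, $e_7d_8a_5a_3a_1^2\,{}^*$, $e_7a_7a_5a_4a_1^2\,{}^*$, $d_{14}a_9a_1^2\,{}^*$, $d_{14}a_7a_2a_1^2\,{}^*$, $d_5a_{11}a_7a_1^2\,{}^*$.
\item[$g=2$:] $e_8a_{15}a_1^2$, $e_8a_{11}a_2^2a_1^2$, $e_7a_{11}a_5a_1^2$, $d_{10}a_7a_3^2a_1^2$, $e_6^2a_{11}a_1^2$, $a_{19}a_4a_1^2$, $e_7d_8^2a_1^2\,{}^*$.
\end{itemize}

\noindent For the other $22$ classes, the second column names the node deleted from each component. Here $0$ is the node $[0]$, $1$ is a neighbour of it, and $2$ is a node at distance two on a cycle. In $D_n$, $s$ is the leaf $[2]$ and $f$ is the branch node far from $[0]$. A bar exchanges the classes $1$ and $3$ of $D_6$.

{\small
\[
\begin{array}{l|l|l|l}
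\text{deep hole}&\text{deleted}&\text{shallow hole}&\text{symmetries of the code}\\ \hline
D_{12}^2&11&d_{10}^2a_3a_1^2&\text{exchange of components}\\ \hline
D_8^3&110&d_8d_6^2a_3a_1^2&\text{all permutations}\\
&111&d_6^3d_4a_1^3&\\ \hline
D_6^4&1100&d_6^2d_4^2a_3a_1^2&\text{even permutations, and}\\
&1110&d_6d_4^4a_1^3&\text{odd ones followed by }c\mapsto\bar c\\
&f000&d_6^3d_5a_1^2&\\ \hline
A_9^2D_6&00f&d_5a_9^2a_1^2&[x,y,t]\mapsto[y,-x,\bar t\,]\\ \hline
A_7^2D_5^2&0011&a_7^2a_3^3a_1^2&c\mapsto-c,\text{ and}\\
&00f0&d_5a_7^2a_4a_1^2&[x,y,t,t']\mapsto[x,-y,t',t]\\
&00fs&d_9a_7^2a_1^2&\\
&00ff&a_7^3a_1^4&\\
&00f1&a_7^2a_5a_3a_1^3\,{}^*\ (g=4)&\\ \hline
A_5^4D_4&00001&a_5^4a_2a_1^3&\text{a $3$-cycle on the last three $A_5$,}\\
&10001&a_7a_5^3a_1^3&\text{with triality on }D_4\\
&20001&e_7a_5^3a_1^3&\\ \hline
D_4^6&10^5&d_4^5a_2a_1^3&3.S_6,\text{ whose normal subgroup}\\
&1^20^4&d_4^4a_3a_1^6&\text{of order $3$ acts by triality}\\
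&1^30^3&d_4^4a_1^9&\text{on every component}\\ \hline
A_1^{24}&0^{24}&a_1^{25}\,{}^*\ (g=|M_{24}|)&M_{24},\text{ which is $5$-transitive}\\
&10^{23}&a_2a_1^{23}&\\
&1^20^{22}&a_3a_1^{22}&\\
&1^30^{21}&d_4a_1^{21}&
\end{array}
\]
}

\end{document}
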